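# A short proof of the large deviation principle for the exclusion process with a slow bond

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the symmetric exclusion process with a slow bond, Franco and Neumann proved a large deviation upper bound. Assuming uniqueness for a nonlinear boundary value problem, they also proved a lower bound for smooth paths. We give a short, self-contained proof of both bounds from one compactness statement and one deterministic inequality. The proof needs no uniqueness assumption, and it gives the lower bound for all paths.

## 1. The theorem

Let $\eta(t)=(\eta_x(t))_{0\le x<N}$, $t\in[0,T]$, be the Markov chain on $\{0,1\}^N$ with generator
$$\mathcal L_Nv(\eta)=N^2\sum_{x=0}^{N-2}\big[v(\eta^{x,x+1})-v(\eta)\big]+N\big[v(\eta^{N-1,0})-v(\eta)\big],$$
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Let $\mathcal M$ be the compact space of positive measures on $[0,1]$ of mass at most $1$, with the weak topology. The empirical measure $\pi^N_t=\frac1N\sum_x\eta_x(t)\delta_{x/N}$ is a random element of the Skorokhod space $\mathcal D=D([0,T],\mathcal M)$.

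We identify absolutely continuous measures with their densities. A prime denotes the space derivative, and $\iint$ the integral over $[0,T]\times[0,1]$. The paths of finite energy form the set
$$\mathcal A=\{\rho\in\mathcal D:\ 0\le\rho_t\le1\text{ for all }t,\ \ \rho\in L^2(0,T;H^1(0,1))\}.$$
For $\rho\in\mathcal A$ and almost every $t$, the function $\rho_t$ is continuous on $[0,1]$. The three *mobilities* of $\rho$ are
$$\chi_\rho=\rho(1-\rho),\qquad p_\rho(t)=\rho_t(1)(1-\rho_t(0)),\qquad q_\rho(t)=\rho_t(0)(1-\rho_t(1)).$$

For a test function $H\in C^{1,2}=C^{1,2}([0,T]\times[0,1])$, write $h_t=H_t(0)-H_t(1)$. In the same way, $g$ and $f$ will correspond to test functions $G$ and $F$. Put
$$L_H(\pi)=\langle\pi_T,H_T\rangle-\langle\pi_0,H_0\rangle-\int_0^T\langle\pi_t,\partial_tH_t\rangle\,dt,$$
$$J_H(\rho)=L_H(\rho)+\iint\big(\rho'H'-\chi_\rho H'^2\big)-\int_0^T\big[p_\rho(e^{h}-1)+q_\rho(e^{-h}-1)\big]dt.\tag{1}$$
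The derivative of $\rho$ can be removed from (1) by the identity
$$\int_0^1\rho_t'H_t'=\rho_t(1)H_t'(1)-\rho_t(0)H_t'(0)-\langle\rho_t,H_t''\rangle.\tag{2}$$
Let $I=\sup_{H\in C^{1,2}}J_H$ on $\mathcal A$, and $I=\infty$ elsewhere. Let $I_\gamma(\pi)=I(\pi)$ if $\pi_0=\gamma$, and $I_\gamma(\pi)=\infty$ otherwise.

**Theorem 1.** *Let $\gamma:[0,1]\to[0,1]$ be measurable. Let $\mathbb P_N$ be the laws of the processes started from deterministic configurations with $\pi_0^N\to\gamma$. For every closed $\mathcal C\subset\mathcal D$ and every open $\mathcal O\subset\mathcal D$,*
$$\limsup_{N\to\infty}\frac1N\log\mathbb P_N(\pi^N\in\mathcal C)\le-\inf_{\mathcal C}I_\gamma,\qquad
\liminf_{N\to\infty}\frac1N\log\mathbb P_N(\pi^N\in\mathcal O)\ge-\inf_{\mathcal O}I_\gamma .$$

### Previous results

Franco and Neumann [FN, Theorem 2.14] proved the upper bound with rate $I$. They proved the lower bound with the infimum restricted to paths in $C^{1,2}$, assuming uniqueness of weak solutions of the hydrodynamic equation of the perturbed process. They left both that uniqueness and the general lower bound open. I know of no other proof for this model.

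Full principles are known for related models with slow reservoirs, by Franco, Gonçalves, Landim and Neumann [FGLN] and by Bouley and Landim [BL]. Those proofs decompose the rate function, approximate paths by smooth ones in several stages, and solve an elliptic problem for the perturbation.

Two remarks match Theorem 1 with the statement in [FN].

* That paper uses measures on the torus, with $0^+$ and $0^-$ for our $0$ and $1$. Gluing the endpoints induces a continuous map of path spaces. It sends $\mathcal A$ bijectively onto their finite-energy paths, and by (2) our $J_H$ is their $\hat J_H$. Taking preimages gives Theorem 1 on the torus.
* The condition $\pi_0=\gamma$ is not written in [FN], but it must be understood in the lower bound. For example, the constant path $1/2$ has $I=0$, yet an empty system stays empty. In the upper bound the condition only strengthens the result.

### What is new

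Theorem 1 contains the theorem of [FN] and removes its uniqueness and smoothness restrictions. The proof is simpler in two ways.

1. **One probabilistic statement serves both bounds.** Proposition 2, applied to conditioned laws, gives the upper bound directly for closed sets. Applied to tilted laws, it identifies their limits. We need no minimax lemma, no regularized rate functionals, and no separate hydrodynamic limit for the perturbed process.
2. **No path is smoothed and no elliptic problem is solved.** We tilt by the polynomial of degree at most $n$ that maximizes $J_H(\rho)$. Lemma 4 shows that the resulting path is close to $\rho$, and a comparison of Taylor remainders bounds its cost.

Several ingredients are borrowed. The exponential martingales and the Dirichlet form estimate come from Kipnis, Olla and Varadhan [KOV]. Deducing upper bounds from limits of changed measures is in the spirit of Mariani [M]. Fehrman and Gess [FG] used $L^1$ theory for controlled equations to obtain matching bounds. The time averaging in Lemma 4 is a classical device, as in Alt and Luckhaus [AL]. The map $\rho\mapsto\varepsilon+(1-2\varepsilon)\rho$ appears in [FN]. No result of these papers is used.

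## 2. Preliminaries

Metrize $\mathcal M$ by $d(\mu,\tilde\mu)=\sum_{j\ge0}2^{-j-1}|\langle\mu-\tilde\mu,u^j\rangle|$. The corresponding Skorokhod distance between $\pi$ and $\tilde\pi$ is at most $\sup_t\|\pi_t-\tilde\pi_t\|_1$, where $\|\cdot\|_1$ is the total variation norm.

**Test functions.** Let $W$ be the space $C\cap H^1$ on the rectangle $[0,T]\times[0,1]$, with the sum of the two norms. Polynomials are dense in $W$, by reflection, mollification and the Weierstrass theorem. For $\rho\in\mathcal A$, formula (1) defines a continuous function of $H\in W$. Hence $I(\rho)$ is also the supremum over $W$, and over the countable set of polynomials with rational coefficients.

With $\psi(r)=e^r-1-r\ge0$, expanding (1) gives
$$J_{H+G}(\rho)=J_H(\rho)+\Lambda_H(\rho;G)-R_H(\rho;G),\tag{3}$$
where
$$\Lambda_H(\rho;G)=L_G(\rho)+\iint(\rho'-2\chi_\rho H')G'-\int_0^T(p_\rho e^h-q_\rho e^{-h})\,g\,dt,$$
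$$R_H(\rho;G)=\iint\chi_\rho G'^2+\int_0^T\big[p_\rho e^h\psi(g)+q_\rho e^{-h}\psi(-g)\big]dt.$$
The term $\Lambda_H$ is the first variation. Thus, if $H$ maximizes $J_\cdot(\rho)$ over a linear space, then $\Lambda_H(\rho;\cdot)$ vanishes on that space. The remainder $R_H$ is linear in the mobilities, with nonnegative coefficients.

**Textbook facts.** The uniform measure $\nu$ on $\{0,1\}^N$ is reversible. Let $\mathbb P_\nu$ be the law of the stationary process, so that $\mathbb P_N\le2^N\mathbb P_\nu$. We use the following facts; see [KL, Appendix 1.7] for (F1) and (F2), and [EK, Chapter 3] for (F3).

**(F1)** If $U_t(\eta)$ is $C^1$ in $t$, then under any initial law
$$M_t=\exp\Big\{U_t(\eta(t))-U_0(\eta(0))-\int_0^t\big[e^{-U_s}(\partial_s+\mathcal L_N)e^{U_s}\big](\eta(s))\,ds\Big\}$$
is a martingale of mean one.

**(F2)** (Feynman–Kac.) Suppose $V_t(\eta)$ is continuous in $t$, and $\nu(V_tv^2)\le-\nu(v\mathcal L_Nv)$ for all $t$ and $v$. Then $\mathbb E_\nu\exp\int_0^TV_t(\eta(t))\,dt\le1$.

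**(F3)** (Prokhorov, Skorokhod.) Suppose $\sup_{|t-s|\le\tau}d(\pi_s^N,\pi_t^N)\to0$ in probability as $N\to\infty$ and then $\tau\to0$. Then a subsequence of $(\pi^N)$ can be coupled so that it converges almost surely, uniformly in time, to a continuous random path.

## 3. Compactness and the upper bound

For $H\in C^{1,2}$, take $U_t=\sum_xH_t(x/N)\eta_x$ in (F1) and write $M_T=e^{NJ_H^N}$. Then $J_H^N=L_H(\pi^N)-\int_0^TS\,dt$, where, suppressing time,
$$S=N\sum_{x=0}^{N-2}\Big(e^{(\eta_x-\eta_{x+1})(H(\frac{x+1}N)-H(\frac xN))}-1\Big)+e^{(\eta_{N-1}-\eta_0)(H(0)-H(\frac{N-1}N))}-1.$$
Taylor's formula and summation by parts give, uniformly in $t$ and $\eta$,
$$\begin{aligned}S={}&\langle\pi^N,H''\rangle+\eta_0H'(0)-\eta_{N-1}H'(1)+\frac1N\sum_{x=0}^{N-2}\Big(\frac{\eta_x+\eta_{x+1}}2-\eta_x\eta_{x+1}\Big)H'(\tfrac xN)^2\\&+\eta_{N-1}(1-\eta_0)(e^h-1)+\eta_0(1-\eta_{N-1})(e^{-h}-1)+o(1).\end{aligned}\tag{4}$$
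In particular, $|S|$ and $|J_H^N|$ are bounded by a constant $C_H$. Since $\pi^N$ determines $\eta(\cdot)$, we regard $J^N_H$ as a function of $\pi^N$.

**Proposition 2.** *Let $K<\infty$, and let $Q_N\le e^{KN}\mathbb P_\nu$ be probability measures, defined for infinitely many $N$. Along a subsequence, the paths $\pi^N$ under $Q_N$ can be coupled so that:*

* *$\pi^N\to\sigma$ almost surely, for a random continuous path $\sigma\in\mathcal A$;*
* *$J_H^N\to J_H(\sigma)$ in probability, for every $H\in C^{1,2}$.*

*Proof.* **Step 1: convergence.** Fix a polynomial $\phi(u)$ and $\varepsilon>0$. Take $H=\pm(K+2)\phi/\varepsilon$, and $\tau>0$ with $\tau C_H\le1$ for both signs. Doob's inequality for $M_t/M_s$ under $\mathbb P_\nu$ gives
$$Q_N\Big(\sup_{s\le t\le (s+\tau)\wedge T}|\langle\pi_t^N-\pi_s^N,\phi\rangle|>\varepsilon\Big)\le e^{KN}\cdot2e^{-(K+1)N}.$$
Sum over $s\in\tau\mathbb Z\cap[0,T]$. With probability tending to one, $|\langle\pi_t^N-\pi_s^N,\phi\rangle|\le3\varepsilon$ whenever $|t-s|\le\tau$. So (F3) provides a subsequence, a coupling and a limit $\sigma$. We have $0\le\sigma_t\le1$, because $\langle\pi^N_t,\phi\rangle\le\frac1N\sum_x\phi(x/N)$ for continuous $\phi\ge0$.

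**Step 2: one exponential estimate.** For $0\le x\le N-2$, let $a_x(t,\eta)$ be continuous in $t$ and invariant under $\eta\mapsto\eta^{x,x+1}$. We claim that
$$E_{Q_N}\exp\int_0^T\sum_{x=0}^{N-2}\Big[Na_x(\eta_x-\eta_{x+1})-\tfrac12a_x^2\Big]dt\le e^{KN}.\tag{5}$$
Write $v^x(\eta)=v(\eta^{x,x+1})$. Exchange invariance of $\nu$ and Young's inequality give
$$\begin{aligned}\nu\big(Na_x(\eta_x-\eta_{x+1})v^2\big)&=\tfrac12\nu\big(Na_x(\eta_x-\eta_{x+1})(v-v^x)(v+v^x)\big)\\&\le\tfrac{N^2}2\nu\big((v-v^x)^2\big)+\tfrac12\nu(a_x^2v^2).\end{aligned}$$
Since $\frac{N^2}2\sum_x\nu((v-v^x)^2)\le-\nu(v\mathcal L_Nv)$, the claim follows from (F2).

**Step 3: finite energy.** Take $a_x=G_t(x/N)$, with $G$ smooth and compactly supported in the open rectangle. By summation by parts, the exponent in (5), divided by $N$, converges to $\iint(\sigma G'-\frac12G^2)$. By Markov's inequality, it exceeds $K+1$ with probability at most $e^{-N}$. Hence, almost surely,
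$$\iint\big(\sigma G'-\tfrac12G^2\big)\le K+1.$$
By separability in the $C^1$ norm, this holds for all such $G$ simultaneously. Scaling $G$ gives $|\iint\sigma G'|\le\sqrt{2K+2}\,\|G\|_{L^2}$. Thus $\sigma'\in L^2$, and $\sigma\in\mathcal A$.

**Step 4: the limit of $J_H^N$.** Let $x<y$ and $r=(y-x)/N$. Let $\xi(t,\eta)\in[-1,1]$ be continuous in $t$ and not depend on $\eta_x,\dots,\eta_y$. Put $X=\int_0^T\xi\,(\eta_x-\eta_y)\,dt$. In (5), take $a_z=\pm\xi/\sqrt r$ for $x\le z<y$, and $a_z=0$ otherwise. The sum telescopes, so $E_{Q_N}e^{N|X|/\sqrt r}\le2e^{(K+T/2)N}$. By Jensen's inequality,
$$E_{Q_N}\Big|\int_0^T\xi\,(\eta_x-\eta_y)\,dt\Big|\le(K+T+1)\sqrt{|x-y|/N}.\tag{6}$$

Partition $[0,1]$ into $k$ intervals of equal length, called cells. Let $\Pi_k\mu$ be the step function equal to $k\mu(B)$ on each cell $B$, and put $\bar\eta_x=(\Pi_k\pi^N)(x/N)$. Up to $O(k/N)$:

* $\bar\eta_x$ is the average of $\eta_{\tilde x}$ over the sites $\tilde x$ in the cell of $x$;
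* for $x<y$, $\bar\eta_x\bar\eta_y$ is the average of $\eta_{\tilde x}\eta_{\tilde y}$ over the pairs $\tilde x<\tilde y$ in the respective cells.

We can pass from $(x,y)$ to $(\tilde x,\tilde y)$ by moving one site at a time without meeting the other: move $x$ first if $\tilde x\le x$, and $y$ first otherwise. Apply (6) to each move, including the unmoved variable in $\xi$, and average. This shows that replacing every $\eta_x$ written in (4) by $\bar\eta_x$ changes $J_H^N$ by $O(k^{-1/2}+k/N)$ in $L^1(Q_N)$.

Define $J_H$ on paths of step functions by (1), reading $\int\rho_t'H_t'$ as the right side of (2). After the replacement, the sum in (4) is a Riemann sum for the term $\int\chi H'^2$ of $J_H(\Pi_k\pi^N)$. In $L_H(\pi^N)$ and $\langle\pi^N,H''\rangle$ we may replace $\pi^N$ by $\Pi_k\pi^N$, by uniform continuity of $H$, $\partial_tH$ and $H''$. Therefore
$$\lim_{k\to\infty}\limsup_{N\to\infty}E_{Q_N}\big|J_H^N-J_H(\Pi_k\pi^N)\big|=0.$$
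Finally, bounded convergence gives, almost surely,
$$J_H(\Pi_k\pi^N)\xrightarrow[N\to\infty]{}J_H(\Pi_k\sigma)\xrightarrow[k\to\infty]{}J_H(\sigma).$$
The first limit holds because $\sigma_t$ has no atoms. The second holds because $\sigma_t$ is continuous on $[0,1]$ for almost every $t$. ∎

**Corollary 3.** *Let $c<\infty$, and suppose $\mathbb P_N(\pi^N\in\mathcal B_N)\ge e^{-cN-o(N)}$ along a sequence of $N$. Then, along a subsequence, there are points of $\mathcal B_N$ converging to a path $\sigma$ with $I_\gamma(\sigma)\le c$.*

*Proof.* Apply Proposition 2 to $Q_N=\mathbb P_N(\,\cdot\mid\pi^N\in\mathcal B_N)$. The limit satisfies $\sigma_0=\gamma$. Since $e^{NJ_G^N}$ has $\mathbb P_N$-mean one,
$$Q_N(J_G^N>c+\varepsilon)\le e^{-\varepsilon N+o(N)}\qquad\text{for all }\varepsilon>0.$$
So, almost surely, $J_G(\sigma)\le c$ for all polynomials $G$ with rational coefficients. That is, $I(\sigma)\le c$. Almost every realization of the coupling now gives the required points. ∎

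**Proof of the upper bound.** Let $-c$ be the limsup in Theorem 1. If $c<\infty$, apply Corollary 3 with $\mathcal B_N=\mathcal C$. Since $\mathcal C$ is closed, it contains $\sigma$, and so $\inf_{\mathcal C}I_\gamma\le c$. ∎

## 4. A stability inequality

If $H$ is optimal for one path and nearly optimal for another with the same initial value, then the two paths are close.

**Lemma 4.** *Let $\rho,\sigma\in\mathcal A$ with $\rho_0=\sigma_0$. Let $H\in C^{1,2}$ and $0<\delta\le1$, and suppose that*
$$I(\sigma)=J_H(\sigma),\qquad I(\rho)\le J_H(\rho)+\delta^2.$$
*Put $w=\rho-\sigma$ and $A_H=1+4\iint H'^2+5\int_0^Te^{|h|}dt$. Then*
$$\sup_t\|w_t\|_1\le2A_H\delta,\qquad\iint w'^2\le2A_H.$$

*Proof.* On $[0,1]^2$, the boundary flux $a(1-b)e^h-b(1-a)e^{-h}$ has $a$-derivative in $[0,e^{|h|}]$ and $b$-derivative in $[-e^{|h|},0]$. Hence
$$(p_\rho-p_\sigma)e^h-(q_\rho-q_\sigma)e^{-h}=\alpha_1w(1)-\alpha_0w(0),\qquad 0\le\alpha_i(t)\le e^{|h_t|}.$$
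By (3), every $G\in W$ satisfies $\Lambda_H(\sigma;G)=0$ and $\Lambda_H(\rho;G)\le\delta^2+R_H(\rho;G)$. Subtracting,
$$\begin{aligned}L_G(w)+\iint w'G'\le{}&\delta^2+2\iint(\chi_\rho-\chi_\sigma)H'G'\\&+\int_0^T\big(\alpha_1w(1)-\alpha_0w(0)\big)g\,dt+R_H(\rho;G).\end{aligned}\tag{7}$$

We test (7) with a truncation of $w$. Let
$$\theta(r)=\max(-\delta,\min(r,\delta)),\qquad\beta(r)=\int_0^r\theta.$$
The function $\beta$ is convex and nonnegative, and $\beta(r)\ge\delta|r|-\delta^2/2$. Fix $s\in(0,T)$. Put $F_t=\theta(w_t)$ for $t\le s$ and $F_t=0$ for $t>s$, and take
$$G_t=\frac1\tau\int_t^{t+\tau}F_r\,dr.$$
Then $G\in W$, $|G|\le\delta$, and $G\to F$ in $L^2(0,T;H^1)$ as $\tau\downarrow0$. So every term of (7) other than $L_G(w)$ converges to the same expression with $F$ in place of $G$.

*The time term.* Set $w_t=0$ for $t<0$. Since $w_0=0$ and $G_T=0$, convexity of $\beta$ gives
$$L_G(w)=\frac1\tau\int_0^s\langle w_t-w_{t-\tau},\theta(w_t)\rangle\,dt\ge\frac1\tau\int_{s-\tau}^s\int_0^1\beta(w_t)\,du\,dt.$$
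For almost every $s$, the right side tends to $\int_0^1\beta(w_s)\,du$.

*The bulk terms.* For $t\le s$ we have $F'=w'\mathbf 1_{\{|w|<\delta\}}$. Also $|\chi_\rho-\chi_\sigma|\le|w|$. Therefore
$$w'F'=F'^2,\qquad 2(\chi_\rho-\chi_\sigma)H'F'+\chi_\rho F'^2\le2\delta|H'F'|+\tfrac14F'^2\le4\delta^2H'^2+\tfrac12F'^2.$$

*The boundary terms.* For $t\le s$ we have $f=\theta(w(0))-\theta(w(1))$. For all real $a,b$,
$$a\,(\theta(b)-\theta(a))\le|a|\,(\delta-|\theta(a)|)\le\delta^2/4.$$
Thus $(\alpha_1w(1)-\alpha_0w(0))f\le\frac12\delta^2e^{|h|}$. Moreover $p_\rho+q_\rho\le1$, and $\psi(\pm f)\le\psi(2\delta)\le\psi(2)\delta^2\le\frac92\delta^2$. So the boundary terms total at most $5\delta^2\int_0^Te^{|h|}dt$.

Inserting these bounds in (7), we obtain, for almost every $s$,
$$\int_0^1\beta(w_s)\,du+\frac12\int_0^s\|\theta(w_t)'\|_2^2\,dt\le A_H\delta^2.\tag{8}$$
The hypotheses also hold with $\delta=1$. In that case $\theta(w)=w$, and (8) gives the second assertion.

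For the given $\delta$, (8) yields $\|w_s\|_1\le2A_H\delta$ for almost every $s$. This extends to all $s<T$ by right continuity and weak lower semicontinuity of the norm. It extends to $s=T$ because paths with $I<\infty$ do not jump at $T$. Indeed, testing with $e^{n(t-T)}\phi(u)$ and letting $n\to\infty$ gives $\langle\rho_T-\rho_{T-},\phi\rangle\le I(\rho)$ for every polynomial $\phi$. Hence $\rho_T=\rho_{T-}$, and likewise for $\sigma$. ∎

## 5. The lower bound

Let $\rho\in\mathcal O$ with $I_\gamma(\rho)<\infty$. We must show that
$$\liminf_{N\to\infty}\frac1N\log\mathbb P_N(\pi^N\in\mathcal O)\ge-I(\rho).\tag{9}$$

### Step 1: paths produced by a tilt

Fix $H\in C^{1,2}$. Since $|J_H^N|\le C_H$, Proposition 2 applies to $Q_N=e^{NJ_H^N}\mathbb P_N$. For every $G\in C^{1,2}$ we have $E_{Q_N}e^{N(J_G^N-J_H^N)}=1$, and so
$$Q_N(J_G^N>J_H^N+\varepsilon)\le e^{-\varepsilon N}.$$
Let $G$ run over the polynomials with rational coefficients. It follows that every limit $\sigma$ almost surely satisfies
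$$\sigma_0=\gamma,\qquad I(\sigma)=J_H(\sigma).$$
By Lemma 4 with $\delta\downarrow0$, only one path has these properties. Call it $\sigma^H$.

Thus $\pi^N\to\sigma^H$ and $J_H^N\to I(\sigma^H)$ in $Q_N$-probability, along the whole sequence. For every $\varepsilon>0$,
$$\mathbb P_N(\pi^N\in\mathcal O)\ge e^{-N(I(\sigma^H)+\varepsilon)}\,Q_N\big(\pi^N\in\mathcal O,\ J_H^N\le I(\sigma^H)+\varepsilon\big).$$
If $\sigma^H\in\mathcal O$, the last probability tends to one. This proves (9) when $\rho=\sigma^H$.

### Step 2: paths with $\varepsilon\le\rho\le1-\varepsilon$ for some $\varepsilon>0$

By Step 1, it suffices to find $H^n$ such that the paths $\sigma^n=\sigma^{H^n}$ satisfy $\sigma^n\to\rho$ and $\limsup I(\sigma^n)\le I(\rho)$. All mobilities of $\rho$ are now at least $\varepsilon^2$.

*Choice of $H^n$.* If $G$ depends only on $t$, then $J_{H+\lambda G}(\rho)=J_H(\rho)+\lambda L_G(\rho)$, and $I(\rho)<\infty$ forces $L_G(\rho)=0$. So in computing $I(\rho)$ we may use only polynomials that vanish on $\{u=0\}$. Let $W_n$ be the space of those of degree at most $n$.

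On this finite-dimensional space, $\|G'\|_{L^2}$ is a norm, and $J_G(\rho)\le\Lambda_0(\rho;G)-\varepsilon^2\iint G'^2$. Hence $J_\cdot(\rho)$ has a maximizer $H^n\in W_n$, and $J_{H^n}(\rho)\to I(\rho)$. By (3),
$$R_{H^n}(\rho;G-H^n)=J_{H^n}(\rho)-J_G(\rho)\le I(\rho)-J_G(\rho)\qquad(G\in W_n).\tag{10}$$

*Convergence of the paths.* Take $G=0$ in (10). Since $e^y\psi(-y)=1+(y-1)e^y\ge e^y-2$, we get
$$\iint\big((H^n)'\big)^2+\int_0^T\big(e^{|h^n|}-2\big)dt\le\varepsilon^{-2}I(\rho).$$
So $A_{H^n}$ is bounded. By Lemma 4, $w^n=\rho-\sigma^n$ satisfies $\sup_t\|w_t^n\|_1\to0$, and $(w^n)'$ is bounded in $L^2$ for large $n$. In particular, $\sigma^n\to\rho$ in $\mathcal D$.

Since $|w^n|\le1$, the elementary inequality $\|v\|_\infty^2\le\|v\|_2^2+2\|v\|_2\|v'\|_2$ on $[0,1]$ gives $\int_0^T\|w^n_t\|_\infty^2\,dt\to0$. Thus the boundary values converge too. By (1) and (2),
$$J_G(\sigma^n)\to J_G(\rho)\qquad\text{for every polynomial }G.$$

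*The costs.* Each mobility of $\sigma^n$ is at most $1$, and hence at most $\varepsilon^{-2}$ times the corresponding mobility of $\rho$. For $G\in W_n$, (3) and (10) therefore give
$$I(\sigma^n)-J_G(\sigma^n)=R_{H^n}(\sigma^n;G-H^n)\le\varepsilon^{-2}R_{H^n}(\rho;G-H^n)\le\varepsilon^{-2}\big(I(\rho)-J_G(\rho)\big).$$
Fix $G\in\bigcup_mW_m$ and let $n\to\infty$. Then
$$\limsup_nI(\sigma^n)\le J_G(\rho)+\varepsilon^{-2}\big(I(\rho)-J_G(\rho)\big).$$
Taking $G=H^m$ and $m\to\infty$ gives $\limsup_nI(\sigma^n)\le I(\rho)$, as required.

### Step 3: general paths

Choose $\varepsilon\in(0,\frac12)$ such that $\mathcal O$ contains the open ball of radius $4\varepsilon$ about $\rho$. Put $\kappa=1-2\varepsilon$ and $\tilde\rho=\varepsilon+\kappa\rho$. Then $1-\tilde\rho=\varepsilon+\kappa(1-\rho)$ and $|\tilde\rho-\rho|\le\varepsilon$.

For $a,b\in[0,1]$,
$$(\varepsilon+\kappa a)(\varepsilon+\kappa b)\ge2\varepsilon\kappa ab+\kappa^2ab=\kappa ab.$$
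So each mobility of $\tilde\rho$ is at least $\kappa$ times that of $\rho$. Also $p_\rho-q_\rho=\rho(1)-\rho(0)$, so $\Lambda_0(\rho;G)$ is linear in $\rho$ and vanishes for constant $\rho$. Since $J_G=\Lambda_0(\cdot\,;G)-R_0(\cdot\,;G)$, we conclude that $J_G(\tilde\rho)\le\kappa J_G(\rho)$ for all $G$. Hence $I(\tilde\rho)\le I(\rho)$.

The path $\tilde\rho$ starts from $\tilde\gamma=\varepsilon+\kappa\gamma$, so we change the initial configuration. Flip each of its sites independently with probability $\varepsilon$. By Chebyshev's inequality, the new empirical measure tends to $\tilde\gamma$ in probability, and with probability tending to one at most $2\varepsilon N$ sites are flipped. We may therefore fix deterministic configurations with both properties.

Run the original process and the new one, $\tilde\pi^N$, with the same exchange clocks. The number of sites at which they differ stays constant, so $\sup_t\|\pi_t^N-\tilde\pi_t^N\|_1\le2\varepsilon$. Consequently $\pi^N\in\mathcal O$ whenever $\tilde\pi^N$ lies in the open ball of radius $\varepsilon$ about $\tilde\rho$. Step 2, applied to the new process and this ball, gives
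$$\liminf_{N\to\infty}\frac1N\log\mathbb P_N(\pi^N\in\mathcal O)\ge-I(\tilde\rho)\ge-I(\rho).$$
This proves (9) and completes the proof of Theorem 1. ∎

## 6. Two by-products

**The level sets of $I_\gamma$ are compact.** Suppose $I_\gamma(\rho^j)\le c$, and let $\mathcal B^j$ be the open ball of radius $1/j$ about $\rho^j$. The lower bound gives $N_1<N_2<\cdots$ with $\mathbb P_{N_j}(\pi^{N_j}\in\mathcal B^j)\ge e^{-(c+1/j)N_j}$. By Corollary 3, a subsequence of $(\rho^j)$ converges to a path with $I_\gamma\le c$. So Theorem 1 is a full large deviation principle with a good rate function.

**The uniqueness assumed in [FN] holds.** A weak solution $\rho$ of their perturbed equation belongs to $\mathcal A$. By (2), its defining integral identity at time $T$ reads $\Lambda_H(\rho;G)=0$ for all $G\in C^{1,2}$. By (3), this implies $I(\rho)=J_H(\rho)$. Lemma 4 then shows that two weak solutions with the same initial value coincide.
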